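\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\HBC}{H_{\mathrm{BC}}}
\newcommand{\chBC}{\operatorname{ch}_{\mathrm{BC}}}
\newcommand{\TdBC}{\operatorname{Td}_{\mathrm{BC}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\str}{\operatorname{Tr}_{\mathrm{s}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\Dcoh}{D^b_{\mathrm{coh}}}

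\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[A Chern-Weil proof of orbifold RRG for embeddings]{A Chern-Weil proof of Bott-Chern valued Riemann-Roch-Grothendieck for orbifold embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Riemann-Roch-Grothendieck theorem of Ma, Tang, Tseng, and Wei for coherent complexes and embeddings of compact complex orbifolds. We represent the direct image by a Koszul superconnection on a tubular neighborhood and obtain the formula from a Gaussian integral. The proof treats all embeddings at once and uses no blow-up.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Riemann-Roch for embeddings and the orbifold setting}

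For an embedding $i\colon X\hookrightarrow Y$ of compact complex manifolds with normal bundle $N$, Grothendieck's formula reads
\begin{equation}\label{eq:classical}
\ch(i_*\cF)=i_*\big(\ch(\cF)\Td(N)^{-1}\big).
\end{equation}
Atiyah and Hirzebruch \cite{AH} proved it in ordinary cohomology, for every coherent sheaf $\cF$, by comparing a resolution of $i_*\cF$ with a Koszul complex on a tubular neighborhood of $X$. In Chern-Weil theory, the factor $\Td(N)^{-1}$ is a Gaussian integral over the fibers of $N$, computed by Mathai and Quillen \cite{MQ}. When $\cF$ is a vector bundle and $i_*\cF$ has a global locally free resolution, Bismut \cite{Bis90,Bis95} showed that rescaled Chern character forms of the resolution converge to a current representing the right side of \eqref{eq:classical}. X.~Ma \cite{Ma} treated orbifold vector bundles under a similar hypothesis.

Global resolutions need not exist. Bismut, Shen, and Wei \cite{BSW} replaced them by the flat antiholomorphic superconnections of Block \cite{Block} and proved \eqref{eq:classical} in Bott-Chern cohomology for all coherent complexes. Xu \cite{Xu} extended this to finite group actions, and Ma, Tang, Tseng, and Wei \cite{MTTW} to compact complex orbifolds.

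\subsection{Context and purpose}

The proofs in \cite{BSW,Xu,MTTW} all use the deformation to the normal cone. In \cite{MTTW}, the embedding is first factored into a map that changes only the isotropy groups and a map that preserves them. The first factor needs its own Riemann-Roch theorem. For the second, one blows up $Y\times\mathbb{P}^1$ and applies derived base change, the Poincar\'e-Lelong equation, and projection formulas. This reduces the statement to a case of Bismut's equivariant immersion theorem \cite[Theorem 6.7]{Bis95}.

Our purpose is to show that these reductions can be dropped, and Bismut's theorem with them. The general case can be computed directly, by dominated convergence. The computation also covers embeddings for which the factorization does not exist; see Section \ref{sec:example}.

\subsection{Main result}

The following is \cite[Theorem 1.1]{MTTW}.

\begin{thm}\label{thm:main}
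Let $i\colon X\hookrightarrow Y$ be an embedding of compact complex orbifolds, with normal bundle $N$, and let $Ii\colon IX\to IY$ be the induced map of inertia orbifolds. For every $\cF\in\Dcoh(X)$,
\begin{equation}\label{eq:main}
\chBC(i_*\cF)=Ii_*\big(\chBC(\cF)\TdBC(N)^{-1}\big)\quad\text{in }\HBC^{(=)}(IY,\C)=\bigoplus_k\HBC^{k,k}(IY,\C).
\end{equation}
\end{thm}

Of the conditions defining an embedding in \cite[Section 2.4]{MTTW}, we use only that \emph{$i$ is a holomorphic immersion which is injective on isotropy groups}. So \eqref{eq:main} holds for all such maps.

From \cite{MTTW} we take only what is needed for \eqref{eq:main} to make sense, namely that $\chBC$ is well defined (Definition \ref{def:ch}). Beyond elementary sheaf theory, the other inputs are the three standard facts in Section \ref{sec:facts}. No case of the Riemann-Roch theorem is assumed.

\subsection{Construction and proof strategy}

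The proof has three steps.
\begin{enumerate}
\item We choose a smooth tubular neighborhood $U\subset N$, \'etale over $Y$, whose fibers are holomorphic. A superconnection representing $\cF$ then pulls back to one on $U$ that is flat modulo the ideal of $X$. Its product with the Koszul complex can therefore be corrected to a flat superconnection $K$.
\item We cut off the Chern character form of $K$ and push it to $IY$. The result represents $\chBC(i_*\cF)$. Changes of isotropy enter only here, through the trace of an operator that permutes the summands of a direct sum.
\item We rescale the Koszul differential. The correction terms tend to zero, and the limit is a Gaussian integral.
\end{enumerate}

The individual devices have precedents. The overall plan is that of \cite{AH}, and the rescaling is that of \cite{MQ,Bis90}. Fiberwise holomorphic exponential maps are used in \cite{Kap,Yu,Dem}. The correction by successive homotopies follows Toledo and Tong \cite{TT} and Block \cite{Block}. Lemma \ref{lem:BC} adapts the Bott-Chern forms of \cite{BGS} (see also \cite[Section 8]{BSW}), and Lemma \ref{lem:gauss} is due to Mathai and Quillen; we include their proofs. The cutoff is the Bott-Chern version of a familiar de Rham construction \cite{PV}. A corrected Koszul superconnection and its rescaling also appear in \cite[Section 10]{MTTW}, where they verify \eqref{eq:main} in an example built from a point of a torus. What we add is such a model for every $i$ and $\cF$ (Proposition \ref{prop:model}), and the observation that it is needed only on $U$ (Proposition \ref{prop:local}).

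\subsection{Organization}

Section \ref{sec:review} fixes definitions, and Section \ref{sec:CW} proves two Chern-Weil lemmas. Section \ref{sec:model} carries out step (1), and Section \ref{sec:proof} steps (2) and (3). Section \ref{sec:example} contains an example.

\section{A review of orbifolds and superconnections}\label{sec:review}

This section recalls the terms in \eqref{eq:main} and states the results that we quote.

\subsection{Charts and direct images}\label{sec:charts}

Orbifolds need not be effective. A \emph{chart} $(V,H)$ of $Y$ is a manifold with a finite group action that presents an open suborbifold. Bundles, sheaves, metrics, and morphisms are equivariant in each chart and compatible with changes of charts. Exactness of sheaves is tested in charts, forgetting the group. If a condition is affine over the smooth functions, its local solutions can be averaged over the chart groups and combined by a partition of unity into a global solution. We call this \emph{gluing}.

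A form or current $\alpha$ on $IY$ is given in each chart by an $H$-equivariant family $(\alpha_g)_{g\in H}$ on the fixed sets $V^g$, and integration is $|H|^{-1}\sum_g\int_{V^g}$.

Let $f\colon Z\to Y$ be injective on isotropy groups. Then $Z_V=Z\times_YV$ is a manifold, and $(Z_V,H)$ is a chart for the whole part of $Z$ above $V/H$. On $V$, the direct image of a sheaf is its ordinary direct image under $Z_V\to V$. Since the same group acts on both sides, the pushforward $(If_*\alpha)_g$ of a compactly supported current is the ordinary pushforward of $\alpha_g$ under $Z_V^g\to V^g$. For $f=i$, the map $X_V\to V$ is a proper immersion, so $i_*$ is exact.

\subsection{Superconnections and the Chern character}

Let $Z$ be a complex orbifold and $\cA_Z$ its sheaf of smooth $(0,\bullet)$-forms. A \emph{superconnection} on a $\mathbb{Z}$-graded smooth bundle $E$ of finite rank is an operator of total degree one on $\cA_Z(E)$ satisfying the Leibniz rule for $\dbar$. Sorted by form degree, it is
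\[
A''=u_0+\nabla''+u_2+u_3+\cdots .
\]
It is \emph{flat} if $(A'')^2=0$. A \emph{morphism} of flat superconnections, or of differential graded $\cA_Z$-modules, is an $\cA_Z$-linear chain map of degree zero. The words \emph{acyclic} and \emph{quasi-isomorphism} refer to the complexes of sheaves. All brackets are supercommutators.

Call $E$ \emph{Hermitian} if it has a Hermitian metric for which the $E^k$ are orthogonal. Then put
\[
A'=u_0^*+\nabla'+u_2^*+\cdots,\qquad \mathbb{A}=A''+A'.
\]
Here $\nabla'+\nabla''$ is a unitary connection, and $*$ is the antilinear antiautomorphism which is the adjoint on $\End(E)$ and is $\alpha\mapsto-\bar\alpha$ on $1$-forms. If $A''$ is flat, then $(A')^2=0$ and $\mathbb{A}^2=[A'',A']$. Let $\varphi$ multiply $2k$-forms by $(2\pi\sqrt{-1})^{-k}$, and put $dd^c=\dbar\partial/(2\pi\sqrt{-1})$. The Chern character form of a Hermitian flat superconnection is the closed form on $IZ$ given by
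\[
\ch(E)_g=\varphi\str\big[g\exp(-\mathbb{A}^2)\big]\quad\text{on }V^g .
\]

\begin{defi}[{\cite[Sections 6 and 8]{MTTW}}]\label{def:ch}
Let $Z$ be compact and $\cF\in\Dcoh(Z)$. A flat superconnection $E$ \emph{represents} $\cF$ if there is a morphism $\cA_Z(E)\to\cA_Z\otimes_{\cO_Z}\cF$ which is a quasi-isomorphism. Such an $E$ exists, and the Bott-Chern class of $\ch(E)$ depends only on the isomorphism class of $\cF$. This class is $\chBC(\cF)$.
\end{defi}

Fix a Hermitian metric on $N$. Over the fixed set of $g$ in a chart of $X$, write $N=N_0\oplus N_1$, where $N_0$ is the $g$-invariant part and $N_1$ is its orthogonal complement. Let $R_0,R_1$ be their Chern curvatures. The class $\TdBC(N)^{-1}$ is represented by the form
\begin{equation}\label{eq:todd}
\Td(N)_g^{-1}=\det\Big(\frac{e^{\varphi R_0}-1}{\varphi R_0}\Big)\det\big(1-g^{-1}e^{\varphi R_1}\big).
\end{equation}
The second factor is $\ch(\wedge^\bullet N_1^*)_g$. Throughout, $\wedge^k$ is placed in degree $-k$.

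\subsection{Three standard facts}\label{sec:facts}

\begin{enumerate}
\item[(F1)] On a complex manifold, the sheaf of smooth functions is flat over $\cO$ \cite[Chapter VI]{Mal}. With the Dolbeault lemma, this shows that $\cM\to\cA\otimes_{\cO}\cM$ is a quasi-isomorphism for every bounded complex $\cM$ of $\cO$-modules.

\item[(F2)] On a complex manifold, a flat superconnection is locally isomorphic to the Dolbeault complex of a bounded complex of trivial holomorphic bundles \cite[Lemma 4.5]{Block}, \cite[Corollary 3.10]{BR}. In particular, if $E$ is acyclic, then $(E,u_0)$ is exact in every fiber.

\item[(F3)] On a compact complex orbifold, the Bott-Chern class of a closed current is continuous under weak convergence. Indeed, by Hodge theory it is determined by the pairings with finitely many smooth harmonic forms. See \cite[Section 2.2]{BSW}, and \cite[Section 5]{Raz} for the Hodge decomposition on orbifolds.
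\end{enumerate}

\section{Two Chern-Weil lemmas}\label{sec:CW}

The two computations in this section do not involve the embedding.

\subsection{Bott-Chern forms}

\begin{lemma}\label{lem:BC}
To each quasi-isomorphism $\psi\colon E\to K$ of Hermitian flat superconnections on a complex orbifold $Z$ one can attach a smooth form $\beta(\psi)$ on $IZ$, given by a local formula in these data, such that
\[
dd^c\beta(\psi)=\ch(K)-\ch(E).
\]
For acyclic $K_1$, write $\beta(K_1)=\beta(0\to K_1)$. Then the form attached to $(\psi,0)\colon E\to K\oplus K_1$ is $\beta(\psi)+\beta(K_1)$.
\end{lemma}

\begin{proof}
Let $A''$ be the superconnection on the cone $C=E[1]\oplus K$, which we give the direct sum metric. Let $P$ be either the operator $D$ that multiplies $C^k$ by $k$, or the projection $\Pi$ onto $E[1]$. For $t\geq1$ put
\[
A'_t=t^{-P}A't^P,\qquad R^P_t=[A'',A'_t],\qquad \gamma^P_t=\varphi\str\big[gPe^{-R^P_t}\big].
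\]
Both $A''$ and $A'_t$ have square zero, so they commute with $R^P_t$. Since $t\frac{d}{dt}A'_t=[A'_t,P]$, we get
\begin{equation}\label{eq:transgression}
t\frac{d}{dt}\,\varphi\str\big[ge^{-R^P_t}\big]
=-\varphi\str\big[g\,[A'',[A'_t,P]]\,e^{-R^P_t}\big]=-dd^c\gamma^P_t .
\end{equation}

For $P=D$, we have $R^D_t=t\Delta+\Theta_t$, where $\Delta=(u_0+u_0^*)^2$ and $\Theta_t=O(t)$ has positive form degree. As $C$ is acyclic, $\Delta$ is positive definite by (F2). The Duhamel expansion in powers of $\Theta_t$ stops at order $2\dim Z$. Where $\Delta\geq\lambda$, it gives
\begin{equation}\label{eq:duhamel}
\big|e^{-R^D_t}\big|\leq\mathrm{const}\cdot(1+|\Theta_t|)^{2\dim Z}e^{-\lambda t},
\end{equation}
with a constant depending only on the dimension and the rank. Derivatives add only polynomial factors in $t$. So $e^{-R^D_t}$ and its derivatives decay exponentially, locally uniformly.

For $P=\Pi$, the conjugation just divides the entry $\psi^*$ of $A'$ by $t$. Thus $R^\Pi_t$ is affine in $1/t$. Its limit as $t\to\infty$ is triangular, with the curvatures of $E[1]$ and $K$ on the diagonal. Hence
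\[
\varphi\str\big[ge^{-R^\Pi_t}\big]\to\ch(K)-\ch(E),\qquad \gamma^\Pi_t=-\ch(E)+O(1/t),
\]
with all derivatives. Now integrate \eqref{eq:transgression} over $[1,\infty)$ for both choices of $P$ and subtract. Since $R^D_1=R^\Pi_1$ and $dd^c\ch(E)=0$, the form
\begin{equation}\label{eq:beta}
\beta(\psi)=\int_1^\infty\big(\gamma^D_t-\gamma^\Pi_t-\ch(E)\big)\frac{dt}{t}
\end{equation}
satisfies the required equation. Adding $K_1$ replaces $C$ by $C\oplus K_1$. This adds the term of $K_1$ to $\gamma^D_t$ and leaves $\gamma^\Pi_t$ unchanged.
\end{proof}

\subsection{The Gaussian integral}

On the total space of a Hermitian bundle, we write $p$ for the projection, $s$ for the tautological section, $\iota_s$ for contraction with $s$, and $c=\iota_s+\iota_s^*$. Thus $c^2=|s|^2$.

\begin{lemma}[Mathai-Quillen]\label{lem:gauss}
Let $N_0$ be a Hermitian holomorphic bundle on a manifold, with Chern connection $\nabla$ and curvature $R$. The operator $p^*\nabla+c$ on $p^*\!\wedge^\bullet\! N_0^*$ satisfies
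\[
p_*\,\varphi\str\big[e^{-(p^*\nabla+c)^2}\big]=\det\Big(\frac{e^{\varphi R}-1}{\varphi R}\Big).
\]
\end{lemma}

\begin{proof}
Take a unitary frame whose connection form vanishes at a given point, with fiber coordinates $v_1,\dots,v_m$ and contractions $\iota_1,\dots,\iota_m$. Over this point,
\[
(p^*\nabla+c)^2=|v|^2+R^\wedge+\sum_k(dv_k\,\iota_k+d\bar v_k\,\iota_k^*),
\]
where $R^\wedge$ is the action of $R$ on $\wedge^\bullet N_0^*$. So the fiber integral is $f(\varphi R)$, where $f$ is the entire function of a complex matrix $R$ defined by
\[
f(R)=(2\pi\sqrt{-1})^{-m}\int_{\C^m}\str\exp\Big(-|v|^2-R^\wedge-\sum_k(dv_k\,\iota_k+d\bar v_k\,\iota_k^*)\Big).
\]
This function is determined by its values on skew-Hermitian matrices and is invariant under unitary conjugation. We may therefore take $R$ diagonal. The integral is then a product, so we may take $m=1$.

In that case $R^\wedge$ is $0$ on $\wedge^0$ and $-R$ on $\wedge^1$. By Duhamel's formula, these two lines contribute the two terms in the $2$-form part of the supertrace,
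\[
-e^{-|v|^2}dv\,d\bar v\int_0^1(1-\tau)\big(e^{\tau R}+e^{(1-\tau)R}\big)d\tau
=-e^{-|v|^2}dv\,d\bar v\;\frac{e^R-1}{R}.
\]
Finally, $-\int_\C e^{-|v|^2}dv\,d\bar v=2\pi\sqrt{-1}$.
\end{proof}

\section{A Koszul superconnection for the direct image}\label{sec:model}

In this section, we construct a model of $i_*\cF$ near $X$. Fix a Hermitian flat superconnection $(F,A''_F)$ representing $\cF$, and let $j\colon X\to N$ be the zero section.

\subsection{A tubular neighborhood with holomorphic fibers}

\begin{lemma}\label{lem:tube}
There are an open disc bundle $U\subset N$, a complex structure on $U$ equal to that of $N$ along $X$, and a holomorphic \'etale morphism $q\colon U\to Y$, injective on isotropy groups and with $qj=i$, such that the following hold. Let $\cI\subset\cO_U$ be the ideal of $X$.
\begin{enumerate}
\item[(a)] Near each point of $X$, there are holomorphic coordinates $(w,z)$ on $U$ with $X=\{z=0\}$, and a smooth frame of $p^*N$, holomorphic along $X$, in which $s=z$.
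\item[(b)] For every $(1,0)$-form $\alpha$ on $X$, the $(0,1)$-part of $p^*\alpha$ lies in $\cI\cA_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $Y$ by finitely many charts on which the groups act linearly, and let $(\lambda_a)$ be a subordinate partition of unity. In the $a$-th chart, put $\ell_a(y,y')=y'-y\in T_yY$. This is equivariant, so its germ along the diagonal transfers unambiguously to any overlapping chart. The germ
\[
\ell(y,y')=\sum_a\lambda_a(y)\,\ell_a(y,y')\in T_yY
\]
is holomorphic in $y'$. At $y'=y$, it vanishes and its differential in $y'$ is the identity. Let $\mathrm{e}_y$ be the inverse of $\ell(y,\cdot)$, a holomorphic germ depending smoothly on $y$.

Choose a smooth complex linear splitting $\sigma\colon N\to i^*TY$ and put $q(x,v)=\mathrm{e}_{i(x)}(\sigma v)$. These germs are compatible with the changes of charts of $X$, which act on charts of $Y$ through $i$. Finitely many relatively compact charts cover $X$, so the germs define a morphism $q$ on a disc bundle $U$ of small radius. On isotropy groups, it is a restriction of $i$. Along $X$, its differential is the complex linear isomorphism $(di,\sigma)\colon TX\oplus N\to i^*TY$. After shrinking $U$, the map $q$ is therefore \'etale, and we give $U$ the complex structure pulled back from $Y$.

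Take local holomorphic coordinates $(w,z)$ on $U$ with $X=\{z=0\}$. Let $v$ be the fiber coordinates for the holomorphic frame of $N$ given by the $\partial/\partial z_k$. Since $q$ is holomorphic in $v$, so are $w$ and $z$. Taylor's formula thus has no $\bar v$ term:
\[
z=Qv,\qquad w-p^*(w|_X)=Q'v,
\]
with smooth matrices $Q,Q'$ and $Q|_X=1$. Changing the frame by $Q^{-1}$ gives (a). Moreover,
\[
\big(p^*d(w|_X)\big)^{0,1}=\dbar\big(w-Q'Q^{-1}z\big)=-\dbar(Q'Q^{-1})\,z .
\]
This gives (b) near $X$. Away from $X$, the condition is empty.
\end{proof}

\subsection{The superconnection}

Let $W=\wedge^\bullet N^*\ho F$, with the product metric and the flat superconnection $A''_W=\dbar\ho1+1\ho A''_F$. Let $K=p^*W$, a graded Hermitian bundle on $U$. We say that $p^*(\wedge^kN^*\ho F)$ has \emph{weight} $k$. Restricting the component of weight zero to $X$ defines a surjection
\[
r\colon\cA_U(K)\longrightarrow j_*\cA_X(F).
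\]

\begin{prop}\label{prop:model}
There is a flat superconnection on $K$ of the form
\begin{equation}\label{eq:model}
A''=\iota_s+A_0+A_1+A_2+\cdots
\end{equation}
for which $r$ is a quasi-isomorphism. Here $A_m$ raises the weight by $m$, the term $A_0$ is a superconnection with $j^*A_0=A''_W$, and the other terms are $\cA_U$-linear.
\end{prop}

\begin{proof}
\emph{Step 1: the pullback of $F$ modulo $\cI$.} Let $\cB=\cA_U/\cI\cA_U$, a sheaf of differential graded algebras supported on $X$. By Lemma \ref{lem:tube}(b), the map $\alpha\mapsto(p^*\alpha)^{0,\bullet}$ induces a homomorphism $\cA_X\to\cB$ that commutes with $\dbar$. It is a right inverse of restriction to $X$. Hence
\[
\cB(F):=\cA_U(p^*F)/\cI\cA_U(p^*F)=\cB\otimes_{\cA_X}\cA_X(F)
\]
is a complex, and restriction $\cB(F)\to\cA_X(F)$ is a chain map. It is a quasi-isomorphism. Indeed, (F2) and a finite filtration reduce this to the case where $F$ is the trivial line bundle, and both $\cB$ and $\cA_X$ resolve $\cO_X$ by (F1).

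By Lemma \ref{lem:tube}(a) and (F1), the Koszul complex
\begin{equation}\label{eq:koszul}
\cdots\xrightarrow{\ \iota_s\ }\cA_U\big(p^*(N^*\ho F)\big)\xrightarrow{\ \iota_s\ }\cA_U(p^*F)\longrightarrow\cB(F)\longrightarrow0
\end{equation}
is a locally free resolution of the $\cA_U$-module $\cB(F)$.

\emph{Step 2: the term $A_0$.} If $A''_F=\dbar+a$ in a local frame, then $\dbar+(p^*a)^{0,\bullet}$ lifts the differential of $\cB(F)$. Gluing gives a superconnection $B$ on $p^*F$ that lifts this differential. In particular, $B^2\equiv0$ modulo $\cI$, and $j^*B=A''_F$.

There is also a $(0,1)$-connection $\nabla''$ on $p^*N$ with $\nabla''s=0$ and $j^*\nabla''=\dbar$. Near $X$, declare the frames of Lemma \ref{lem:tube}(a) parallel. Away from $X$, do the same for frames containing $s$. Then glue.

Put $A_0=\nabla''\ho1+1\ho B$. Then $j^*A_0=A''_W$ and $[\iota_s,A_0]=0$.

\emph{Step 3: the corrections.} Suppose that all components of the square of $T=\iota_s+A_0+\dots+A_m$ raise the weight by at least $m$. This holds for $m=0$. Let $\Omega$ be the component of $T^2$ that raises it by exactly $m$. It is $\cA_U$-linear, and $[T,T^2]=0$ gives $[\iota_s,\Omega]=0$. If $m=0$, then $\Omega$ induces $B^2=0$ on $\cB(F)$.

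A chain map from a free resolution to itself is null-homotopic if it raises the homological degree, or if it preserves that degree and induces zero on the resolved module. By \eqref{eq:koszul}, the equation $[\iota_s,A_{m+1}]=-\Omega$ can therefore be solved locally, and then globally by gluing. The square of $T+A_{m+1}$ raises the weight by at least $m+1$. As the weights are bounded, the process ends with a flat superconnection.

\emph{Step 4: the cohomology.} The projection $\cA_U(K)\to\cB(F)$ is a chain map for $A''$, and by \eqref{eq:koszul} its kernel is exact for $\iota_s$. If $\xi$ is an $A''$-cycle in this kernel, its component of lowest weight is killed by $\iota_s$, so it is locally $\iota_s\zeta$. The cycle $\xi-A''\zeta$ starts in higher weight. By iteration, the kernel is exact for $A''$. Together with Step 1, this shows that $r$ is a quasi-isomorphism.
\end{proof}

For $0<\eps\leq1$, conjugate \eqref{eq:model} by the automorphism equal to $\eps^k$ in weight $k$. This gives the flat superconnection
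\begin{equation}\label{eq:rescaled}
A''_\eps=\eps^{-1}\iota_s+A_0+\eps A_1+\eps^2A_2+\cdots .
\end{equation}
Let $K_\eps$ be the Hermitian bundle $K$ with this superconnection. The map $r$ is still a quasi-isomorphism. In particular, $K_\eps$ is acyclic on $U\setminus X$.

\section{Proof of the Riemann-Roch-Grothendieck theorem}\label{sec:proof}

We now use $K_\eps$ to produce forms that represent the left side of \eqref{eq:main} and converge to the right side. Fix a smooth function $\chi$ with compact support in $U$, equal to $1$ near $X$, and put
\begin{equation}\label{eq:omega}
\omega_\eps=\ch(K_\eps)-dd^c\big((1-\chi)\beta(K_\eps)\big).
\end{equation}
This is a smooth form on $IU$. By Lemma \ref{lem:BC}, it is supported over $\supp\chi$.

\subsection{Localization}

\begin{prop}\label{prop:local}
For each $\eps$, the form $Iq_*\omega_\eps$ represents $\chBC(i_*\cF)$.
\end{prop}

\begin{proof}
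We write $K$ for $K_\eps$. The complex $\cM=i_*\cA_X(F)$ is isomorphic to $i_*\cF$ in $\Dcoh(Y)$. Let $E$ be a Hermitian flat superconnection representing it. The multiplication $\cA_Y\otimes_{\cO_Y}\cM\to\cM$ is a left inverse of the quasi-isomorphism in (F1). Composing with it gives an $\cA_Y$-linear quasi-isomorphism
\[
\rho\colon\cA_Y(E)\longrightarrow\cM=q_*j_*\cA_X(F).
\]
Let $\rho'\colon\cA_U(q^*E)\to j_*\cA_X(F)$ be the adjoint morphism.

\emph{Step 1: $\rho'=r\psi$ for a compactly supported morphism $\psi\colon q^*E\to K$.} The map $\rho'$ is a section of $\cA_X(\Hom(i^*E,F))$. Extend it to an $\cA_U$-linear map $\psi_0$ of degree zero and compact support, with $r\psi_0=\rho'$. The differential of $\psi_0$ is a compactly supported cycle of
\[
\mathcal{H}om_{\cA_U}\big(\cA_U(q^*E),\ker r\big).
\]
Since $\ker r$ is acyclic, this complex is acyclic, by (F2) applied to $q^*E$. It is a bounded complex of fine sheaves, and taking invariants under a finite group is exact. So its compactly supported sections also form an acyclic complex. Subtracting from $\psi_0$ a compactly supported primitive of that cycle gives $\psi$.

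\emph{Step 2: comparison in a chart.} Let $L\subset U$ be a compact set containing the supports of $\chi$ and $\psi$. Let $(V,H)$ be a chart centered at a point $y$ of $Y$. The map $U_V\to V$ is a local biholomorphism, and it is proper on the preimage $L_V$ of $L$. So $L_V$ has finitely many points over $y$. If $V$ is a small enough ball, these points lie on disjoint open sheets, each mapped isomorphically onto $V$, whose union $S$ contains $L_V$. The group $H$ permutes the sheets.

Let $K_S=(q|_S)_*K$ be the orthogonal direct sum of the restrictions of $K$ to the sheets. Since $X_V\subset S$, the map $\rho$ factors on $V$ as
\[
\cA_V(E)\xrightarrow{\ \psi_S\ }\cA_V(K_S)\xrightarrow{\ r_S\ }\cM|_V,
\]
where $\psi_S$ and $r_S$ are given by $\psi$ and $r$ on each sheet. Both $\rho$ and $r_S$ are quasi-isomorphisms, hence so is $\psi_S$.

The sheets that an element $g\in H$ does not preserve contain no fixed point of $g$. They also contribute nothing to $\str[g\,\cdot\,]$ of a block diagonal operator. Therefore $\ch(K_S)=I(q|_S)_*\ch(K)$, and the same formula holds for $\beta$ on any invariant union of sheets where $K$ is acyclic. Put
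\begin{equation}\label{eq:eta}
\eta=\beta(\psi_S)-I(q|_S)_*\big((1-\chi)\beta(K)\big).
\end{equation}
By Lemma \ref{lem:BC} and \eqref{eq:omega},
\begin{equation}\label{eq:ddceta}
dd^c\eta=Iq_*\omega_\eps-\ch(E)\quad\text{in the chart }(V,H).
\end{equation}

\emph{Step 3: the forms $\eta$ agree on overlaps.} Let $y'\in V$, and consider the sheets whose point over $y'$ is not in $L_V$. Over a neighborhood of $y'$, we have $\psi=0$ and $\chi=0$ on these sheets, and $K$ is acyclic there. By the last assertion of Lemma \ref{lem:BC}, their contributions to the two terms of \eqref{eq:eta} cancel. Thus the germ of $\eta$ at $y'$ is given by \eqref{eq:eta} with $S$ replaced by the germs of $U_V$ at the points of $L_V$ over $y'$. This description does not depend on the chart. So $\eta$ is a smooth form on $IY$, and \eqref{eq:ddceta} holds globally.
\end{proof}

\subsection{The scaling limit}

\begin{prop}\label{prop:limit}
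As $\eps\to0$, we have $\omega_\eps\to Ij_*\big(\ch(F)\Td(N)^{-1}\big)$ as currents on $IU$.
\end{prop}

\begin{proof}
Work over a chart $(M,G)$ of $X$ on which $N$ and $W$ are trivialized, and fix $g\in G$. The fixed set $U^g$ is a disc bundle in $N_0\to M^g$. It has the orientation of $N_0$, because the two complex structures agree along $M^g$. Let $\theta$ be a test form on $U^g$.

By \eqref{eq:rescaled} and $j^*A_0=A''_W$, we have
\begin{equation}\label{eq:total}
\mathbb{A}_\eps=A''_\eps+A'_\eps=\eps^{-1}c+p^*\mathbb{A}_W+a_\eps,
\end{equation}
where $a_\eps$ is a smooth $\End(K)$-valued form, polynomial in $\eps$, and $j^*a_0=0$.

Consider first the second term of \eqref{eq:omega}. On a compact subset of $U\setminus X$, the part of $\mathbb{A}_\eps$ of form degree zero is $\eps^{-1}c+O(1)$, and $c^2=|s|^2$ is bounded below. For small $\eps$, the estimate \eqref{eq:duhamel} thus applies to $K_\eps$ with $\lambda$ a fixed positive multiple of $\eps^{-2}$, and with $\Theta_t=O(t\eps^{-2})$. By \eqref{eq:beta}, $\beta(K_\eps)\to0$ uniformly on that set. So the second term tends to zero as a current.

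For the first term, let $\delta_\eps(x,v)=(x,\eps v)$. As $K$ is pulled back from $X$, \eqref{eq:total} gives
\[
\delta_\eps^*\mathbb{A}_\eps=\mathbb{B}+\delta_\eps^*a_\eps,\qquad\text{where }\mathbb{B}=c+p^*\mathbb{A}_W .
\]
For any smooth form $\alpha$, the coefficients of $\delta_\eps^*\alpha$ are bounded on $\delta_\eps^{-1}(\supp\theta)$, uniformly in $\eps$, and $\delta_\eps^*\alpha\to p^*j^*\alpha$ pointwise. Apply this to $\theta$ and to the coefficients of the polynomials $a_\eps$ and $da_\eps$. Since $j^*a_0=0$, we get $\delta_\eps^*\mathbb{A}_\eps^2\to\mathbb{B}^2$ pointwise. Since $c$ is real linear in $v$, we also get
\[
\delta_\eps^*\mathbb{A}_\eps^2=|s|^2+O(1+|s|)\quad\text{on }\delta_\eps^{-1}(\supp\theta),
\]
uniformly in $\eps$. The term $|s|^2$ is scalar, so $\exp(-\delta_\eps^*\mathbb{A}_\eps^2)=O(e^{-|s|^2/2})$ there. A change of variables and dominated convergence now give
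\[
\int_{U^g}\ch(K_\eps)_g\wedge\theta\longrightarrow\int_{N_0}\varphi\str\big[ge^{-\mathbb{B}^2}\big]\wedge p^*j^*\theta .
\]

On $N_0$, the section $s$ takes values in $p^*N_0$. So $\mathbb{B}$ is the tensor product of the operator of Lemma \ref{lem:gauss}, on whose bundle $g$ acts trivially, with the pullbacks of the Chern connection of $\wedge^\bullet N_1^*$ and of $\mathbb{A}_F$. The supertrace is multiplicative. By Lemma \ref{lem:gauss} and \eqref{eq:todd}, the last integral equals
\[
\int_{M^g}\det\Big(\frac{e^{\varphi R_0}-1}{\varphi R_0}\Big)\ch(\wedge^\bullet N_1^*)_g\,\ch(F)_g\wedge j^*\theta
=\int_{M^g}\ch(F)_g\Td(N)^{-1}_g\wedge j^*\theta .\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The forms $\omega_\eps$ are supported in a fixed compact subset of $IU$, and $qj=i$. Proposition \ref{prop:limit} therefore gives
\[
Iq_*\omega_\eps\longrightarrow Ii_*\big(\ch(F)\Td(N)^{-1}\big)
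\]
as currents on $IY$. By Proposition \ref{prop:local}, each form on the left represents $\chBC(i_*\cF)$. By (F3), so does the limit. This is \eqref{eq:main}.
\end{proof}

\section{An example}\label{sec:example}

This example shows why $q$ is allowed to have several sheets. Let $X=[\mathbb{P}^1/\{\pm1\}]$, with the action $z\mapsto\pm z$, and let $i$ be the diagonal embedding into $Y=X\times X$. Its affine part is among the examples of embeddings in \cite[Section 2.4]{MTTW}. In the chart $V=\C^2$, $H=\{\pm1\}^2$, the manifold $X_V$ is the disjoint union of the two lines $z_2=\pm z_1$.

The image of $X_V$ in $V$ is singular at the origin. In the terminology of \cite{MTTW}, an iso-spatial embedding is surjective, and a stabilizer-preserving embedding has smooth image in every chart. So $i$ does not factor through an orbifold as a map of the first kind followed by one of the second kind, and the reduction in \cite[Section 9]{MTTW} does not apply to it as written.

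In Proposition \ref{prop:local}, the set $S$ has two sheets near the origin, one for each line. Take $\cF=\cO_X$. The elements $(1,-1)$ and $(-1,1)$ exchange the sheets, so their components of $Iq_*\omega_\eps$ vanish near the origin. The element $(-1,-1)$ preserves both sheets and acts by $-1$ on both normal lines. By \eqref{eq:main} and \eqref{eq:todd}, its component of $\chBC(i_*\cO_X)$ at the origin is $2+2=4$. This agrees with the supertrace of $(-1,-1)$ on the sum of the two local resolutions $\cO_V\xrightarrow{z_2\mp z_1}\cO_V$.

\end{document}
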